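\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools,thmtools}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\setlist[enumerate]{label=(\arabic*)}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\newtheorem{problem}{Problem}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\pth}{\mathsf{path}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\side}{\mathsf{side}}
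\newcommand{\code}{\mathsf{code}}
\newcommand{\slot}{\mathsf{slot}}
\newcommand{\sm}{\mathsf{sum}}
\newcommand{\occ}{\mathrm{occ}}

\title{Two-Dimensional Longest Common Extensions\\ in Constant Time and Compact Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{two-dimensional longest common extension} (LCE) query on an $n\times n$ text over the alphabet $[0\dd\sigma)$ names two positions and asks for the side of the largest square that occurs at both. The two-dimensional suffix tree answers it in $\cO(1)$ time, but occupies $\Theta(n^2\log n)$ bits, whereas the text fits in $\cO(n^2\log\sigma)$ bits. For ordinary strings, constant query time is possible in space proportional to the text [Kempa and Kociumaka, STOC 2019]. In two dimensions, the best known query time in such space is roughly $(\log_\sigma n)^{2/3}$, and encoding the suffix array in such space has been an open problem [Patel and Shah, ISAAC 2021; Ganguly et al., STACS 2025].

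We give an $\cO(n^2\log\sigma)$-bit data structure that answers two-dimensional LCE queries in $\cO(1)$ worst-case time. Both bounds are \emph{optimal}. We then obtain two encodings of the two-dimensional suffix array. With $\cO(n^2\log\sigma+n^2\log\log n)$ bits, inverse suffix array queries take $\cO(1)$ time, down from roughly $\log n\cdot(\log_\sigma n)^{2/3}$, and suffix array queries take $\cO(\log_\sigma n)$ time. With $\cO(n^2\log\sigma)$ bits, both take $\cO(\log_\sigma n\cdot(\log\log n)^4)$ time. The latter encoding yields a compact two-dimensional suffix tree for every alphabet size.
\end{abstract}

\section{Introduction}

Images, maps, and tables are naturally modeled as \emph{two-dimensional texts}, that is, matrices $T$ of size $n\times n$ over an integer alphabet $[0\dd\sigma)$. Giancarlo~\cite{Gia95} extended the suffix tree to such texts by viewing the square that grows from a position as a string. Two-dimensional suffix arrays~\cite{KKP03} and linear-time constructions~\cite{KNSP11} followed. These structures take $\Theta(n^2\log n)$ bits and answer three basic queries in constant time. A \emph{longest common extension} (LCE) query measures how far two suffixes agree, a \emph{suffix array} (SA) query returns the position of the suffix of a given rank, and an \emph{inverse suffix array} (ISA) query returns the rank of the suffix at a given position.

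In one dimension, all three queries are well understood in \emph{compact} space, that is, within a constant factor of the number of bits of the text. The compressed suffix array~\cite{GV05}, the FM-index~\cite{FM05}, and the compressed suffix tree~\cite{Sad07} support them in polylogarithmic time. Kempa and Kociumaka achieved constant time for LCE queries~\cite{KK19} and, improving on Thankachan~\cite{Tha26a}, for ISA queries~\cite{KK26}.

Much less is known in two dimensions. One-dimensional indexes exploit the fact that a suffix is a letter followed by another suffix. Moving the corner of a square, however, changes an entire row and an entire column. Patel and Shah~\cite{PS21} supported ISA queries in polylogarithmic time using $\cO(n^2\log\sigma+n^2\log\log n)$ bits. Ganguly, Gibney, Shah, and Thankachan~\cite{GGST25}, who call compact two-dimensional indexing a major open problem, obtained the best bounds known to us. They answer LCE queries in roughly $(\log_\sigma n)^{2/3}$ time using $\cO(n^2\log\sigma)$ bits. Using $\cO(n^2\log\sigma+n^2\log\log n)$ bits, they answer ISA queries in roughly $\log n\cdot(\log_\sigma n)^{2/3}$ time and SA queries in $\cO(n^2/(\sigma\log n)^c)$ time, for any constant $c$.

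The gap between the two settings raises a natural question:

\begin{center}
\fcolorbox{gray!50}{gray!15}{\begin{minipage}{0.9\linewidth}\centering
\emph{Can a two-dimensional text be stored in $\cO(n^2\log\sigma)$ bits\\ with constant-time LCE queries and fast access to its suffix array?}
\end{minipage}}
\end{center}

\subsection{Our Contributions}

We show that it can. Our central problem is the following.

\begin{problem}\label{prob:main}
Preprocess an $n\times n$ text $T$ over $[0\dd\sigma)$, where $2\le\sigma\le n^2$, so that given two positions $p$ and $q$, we can output $\LCE(p,q)$: the largest $m\ge0$ such that the $m\times m$ squares with top-left corners $p$ and $q$ lie inside $T$ and are equal.
\end{problem}

Since $\LCE(p,q)>0$ exactly when $p$ and $q$ hold the same letter, any solution determines $T$ up to a renaming of the letters. It therefore needs $\Omega(n^2\log\sigma)$ bits, and our main result is optimal in both space and time.

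\begin{theorem}[Main Result]\label{thm:main}
There is an $\cO(n^2\log\sigma)$-bit data structure for \Cref{prob:main} with $\cO(1)$ query time.
\end{theorem}

The same machinery gives two encodings of the suffix array. All our query algorithms are deterministic, and all time bounds hold in the worst case.

\begin{theorem}\label{thm:sa}
The two-dimensional suffix array of $T$ admits the following encodings:
\begin{enumerate}
\item $\cO(n^2\log\sigma+n^2\log\log n)$ bits, with ISA queries in $\cO(1)$ time and SA queries in $\cO(\log_\sigma n)$ time.
\item $\cO(n^2\log\sigma)$ bits, with ISA and SA queries in $\cO(\log_\sigma n\cdot(\log\log n)^4)$ time.
\end{enumerate}
\end{theorem}

The first encoding is compact whenever $\log\sigma=\Omega(\log\log n)$. We leave open whether compact space allows constant-time ISA queries over smaller alphabets, and whether it allows SA queries in $\cO(\log^\epsilon n)$ time, as it does in one dimension.

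\paragraph{Applications.} We spell out two consequences.
\begin{description}
\item[Suffix Trees:] The two-dimensional suffix tree can be stored in $\cO(n^2\log\sigma)$ bits with constant-time navigation. String depths take the time of an SA query.
\item[Square Pattern Matching:] In the same space, we count the occurrences of an $m\times m$ pattern in $\cO(m^2+\log n\,(\log\log n)^5)$ time and report each of them in the time of an SA query.
\end{description}

\paragraph{Our Techniques.}
The difficulty is that the boundary of a query square cuts through many machine words of the packed text. We treat frequent and rare squares separately.

There are few distinct small squares with $\Omega(\log^4 n)$ occurrences, so we can tabulate all of them. Apart from its corners, a frequent square is covered by four frequent squares attached to a fixed sparse grid, and each corner fits in $\cO(1)$ words. This gives the Karp--Rabin fingerprint~\cite{KR87} of any frequent square in constant time. The side at which a growing square becomes rare is, up to a linear term, a monotone function of its position. Such functions are cheap to store, and they tell us which fingerprint to compute, so no search is needed. Finally, a rare square has only polylogarithmically many occurrences. Fingerprints of $\cO(\log\log n)$ bits distinguish almost all of these, and many such fingerprints can be tested in one step. Unlike the one-dimensional solution~\cite{KK19}, this argument needs no analysis of two-dimensional periodicity.

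Several ingredients come from earlier work. Bals et al.~\cite{BCLPV26} separate frequent from infrequent substrings to answer counting queries, and Pissis and Thankachan~\cite{PT26} combine this separation with heavy paths and Elias--Fano encoded monotone functions to save space. Our monotone functions run along the text, as in Sadakane's encoding of the LCP array~\cite{Sad07}. The reduction of long extensions to short ones (\Cref{lem:long}) is a routine use of difference covers~\cite{BK03}, in the spirit of~\cite{GGST25}. Short hash values with a table of exceptions, and the naming of buckets by common prefixes, appear in the work of Belazzougui et al.~\cite{BBPV09}. We derive SA queries from ISA queries by the cycle shortcuts of~\cite{Hel80,MRRR12}; see~\cite{Tha26a,Tha26b} for related one-dimensional work. Applied to the structure of~\cite{GGST25}, these shortcuts would already give polylogarithmic SA queries in $\cO(n^2\log\sigma+n^2\log\log n)$ bits. What \Cref{thm:sa} adds is the constant-time ISA query, the resulting SA time, and the removal of the $n^2\log\log n$ term.

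\paragraph{Paper Organization.} \Cref{sec:prel} fixes notation, and \Cref{sec:toolbox} develops our tools. \Cref{sec:lce} proves \Cref{thm:main}. \Cref{sec:fast,sec:small} prove the two parts of \Cref{thm:sa}, and \Cref{sec:apps} gives the applications.

\section{Preliminaries}\label{sec:prel}

Let $N\coloneqq n^2$ and $\ell\coloneqq\lceil\log n\rceil$, and assume that $n$ exceeds a suitable constant. We work in the word RAM with $\Theta(\log n)$-bit words, so $\cO(N/\ell)$ words amount to $\cO(N)$ bits. A \emph{position} is a pair $p=(i,j)\in[0\dd n)^2$, which we identify with its \emph{index} $in+j\in[0\dd N)$. The \emph{rectangle} $[a\dd a')\times[c\dd c')$ has top-left corner $(a,c)$ and bottom-right corner $(a',c')$.

We use the linearization of~\cite{KKP03,KNSP11}. The \emph{pieces} of $p=(i,j)$ alternate between columns and rows:
\[
X_{2t}(p)\coloneqq T[i\dd i+t][j+t]\quad(t\ge0),\qquad X_{2t-1}(p)\coloneqq T[i+t][j\dd j+t)\quad(t\ge1).
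\]
The first $d$ pieces tile a rectangle $\bx(p,d)$ with top-left corner $p$, with $\lfloor d/2\rfloor+1$ rows and $\lceil d/2\rceil$ columns. Let $h(p)<2n$ be the largest $d$ for which $\bx(p,d)$ lies inside $T$. The \emph{suffix} at $p$ is
\[
S_p\coloneqq X_0(p)\,X_1(p)\cdots X_{h(p)-1}(p)\,\$_p ,
\]
where each piece is a single symbol and $\$_p$ is a terminator. We number the symbols from $0$. Pieces are compared lexicographically; terminators are smaller than pieces and are ordered by index. The array $\SA[0\dd N)$ lists the positions in the lexicographic order of their suffixes, and $\ISA$ is its inverse. (The convention that exchanges rows and columns is obtained by transposing $T$.) If $\lcp(p,q)$ denotes the number of leading pieces shared by $S_p$ and $S_q$, then $\LCE(p,q)=\lceil\lcp(p,q)/2\rceil$.

Let $\cT$ be the \emph{uncompacted} trie of all suffixes; it is never stored. Its leaves are the positions, and compacting it gives the two-dimensional suffix tree. For $d\le h(p)$, let $\node(p,d)$ be the ancestor of leaf $p$ at depth $d$. Let $\size(v)$ be the number of leaves below $v$. For $d\ge1$, $\size(\node(p,d))$ is the number of occurrences in $T$ of the contents of $\bx(p,d)$. Every node counts as its own ancestor.

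We rely on the following known structures. Stored integers have $\cO(\log n)$ bits.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:bits} A bit vector of length $m$ supports rank and select in $\cO(1)$ time using $\cO(m)$ bits~\cite{Jac89,Cla96}. Hence nonempty bit strings of total length $m$ can be stored in $\cO(m)$ bits with $\cO(1)$-time access. The same holds for a non-decreasing sequence of $m$ integers in $[0\dd\cO(m))$ (Elias--Fano encoding~\cite{Eli74,Fan71}).
\item\label{f:dict} A set of $k$ integers with satellite data can be stored in $\cO(k)$ words with $\cO(1)$-time lookups~\cite{FKS84}. In the same space, predecessor queries take $\cO(\log\log n)$ time~\cite{Wil83}, and $\cO(1)$ time if $k=\cO(\log n)$~\cite{FW93}.
\item\label{f:lcp} For $k\le n^{\cO(1)}$ strings of length $n^{\cO(1)}$ over any alphabet, $\cO(k)$ words suffice to return the length of the longest common prefix of any two of them in $\cO(1)$ time. One sorts the strings and uses range minimum queries~\cite{BF00}; the strings are not stored.
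\item\label{f:oned} A string in $[0\dd\sigma)^N$ can be stored in $\cO(N\log\sigma)$ bits with $\cO(1)$-time one-dimensional LCE queries~\cite{KK19} and ISA queries~\cite[Theorem~1.1]{KK26}.
\end{enumerate}

\begin{lemma}\label{lem:symbols}
Using $\cO(N\log\sigma)$ bits, we can do the following in $\cO(1)$ time.
\begin{enumerate}
\item Compare $S_p[d]$ with $S_q[d]$, and find how many leading letters they share.
\item Compute an integer $\key(p,d)\in[0\dd2N)$ such that $S_p[d]<S_q[d]$ implies $\key(p,d)<\key(q,d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \ref{f:oned} to the concatenation of the rows of $T$ and to the concatenation of its columns. Pieces with the same $d$ are equally long fragments of the same one of these two strings, so an LCE query and two letter accesses compare them. The key of $\$_p$ is the index of $p$. The key of a piece is $N$ plus the rank of the one-dimensional suffix that starts at its first letter.
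\end{proof}

\section{Our Toolbox}\label{sec:toolbox}

Let $b=2^\beta$ be the smallest power of two with $b\ge\ell^4$. A node $v$ of $\cT$ is \emph{frequent} if $\size(v)\ge b$, and \emph{rare} otherwise. A rectangle of $T$ is \emph{frequent} if its contents occur at least $b$ times in $T$. Every rectangle inside a frequent rectangle is frequent.

\subsection{Fingerprints of Frequent Squares}\label{sec:fp}

Fix a prime $Q\in(16n^5\dd32n^5]$ and nonzero $x,y\in\mathbb F_Q$, to be chosen in \Cref{lem:exit}. We store $x^{\pm a}$ and $y^{\pm a}$ for $a\in[0\dd n]$. For a rectangle $R$ with top-left corner $(i,j)$, let
\[
\sm(R)\coloneqq\sum_{(a,c)\in R}T[a][c]\,x^ay^c .
\]
The \emph{fingerprint} of $R$ is $x^{-i}y^{-j}\sm(R)$; it depends only on the contents of $R$. For random $x$ and $y$, two rectangles of the same shape and different contents have equal fingerprints with probability at most $2n/(Q-1)$, because the difference is a nonzero polynomial of degree below $2n$. With the \emph{prefix sums} $F(a,c)\coloneqq\sm([0\dd a)\times[0\dd c))$, we have
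\begin{equation}\label{eq:corners}
\sm([a\dd a')\times[c\dd c'))=F(a',c')-F(a,c')-F(a',c)+F(a,c).
\end{equation}

\begin{lemma}\label{lem:small}
There is an $\cO(N\log\sigma)$-bit data structure that, given a frequent square of side $m\le\ell$ and a rectangle $R$ inside it, returns $\sm(R)$ in $\cO(1)$ time.
\end{lemma}
\begin{proof}
The \emph{table} of a $k\times k$ matrix consists of its $(k+1)^2$ prefix sums. Given the location of a square of $T$ and the table of its contents, we obtain the sum of any rectangle inside it in $\cO(1)$ time.

Let $s\coloneqq\max\{1,\lfloor\sqrt{\log_\sigma n}\rfloor\}$, so that $\cO(N/s^2)$ words amount to $\cO(N\log\sigma)$ bits. Cut $T$, padded with zeros, into $s\times s$ \emph{tiles}. We keep one table per distinct tile and a pointer from each tile to its table. This takes $\cO(N/s^2)$ words, since either $s=1$ or there are at most $\sigma^{s^2}\le n$ distinct tiles. A rectangle with both sides at most $4s$ meets $\cO(1)$ tiles, so we can compute its sum. In particular, we may assume that $m>4s$.

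For each $k\le\ell$, the frequent $k\times k$ squares have at most $N/b$ distinct contents. We store all their tables in $\cO(\ell^3N/b)=\cO(N/\ell)$ words. A \emph{grid point} is a pair of multiples of $s$ in $[0\dd n]^2$. For each grid point, take the largest frequent square of side at most $\ell$ having this point as its top-left corner, and the largest one having it as its bottom-right corner. We store their sides and pointers to their tables, in $\cO(N/s^2)$ words overall.

Use coordinates in which the query square is $[0\dd m)^2$. Cutting its rows and its columns at $2s$ and $m-2s$ splits it into nine parts. It suffices to compute the sum of the intersection of $R$ with each part. The four corner parts have side $2s$ and are handled by the tiles.

There is a grid point at some $(a,c)$ with $s\le a<2s$ and $0\le c<s$. As $c<a$, the square $[a\dd m)\times[c\dd c+m-a)$ lies inside the query square. It is therefore frequent, and it is contained in the square stored for this top-left corner. It also contains $[2s\dd m)\times[2s\dd m-2s)$, which consists of the central and the bottom-middle part. Exchanging rows and columns handles the right-middle part.

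Similarly, there is a grid point at some $(m-a,m-c)$ with $s\le a<2s$ and $0\le c<s$. It is the bottom-right corner of the frequent square $[0\dd m-a)\times[a-c\dd m-c)$, which contains the top-middle part. Exchanging rows and columns handles the left-middle part.
\end{proof}

\begin{lemma}\label{lem:fp}
There is an $\cO(N\log\sigma)$-bit data structure that, given $p$ and $d$ such that $\node(p,d)$ is frequent, returns the fingerprint of $\bx(p,d)$ in $\cO(1)$ time.
\end{lemma}
\begin{proof}
The box has $t\coloneqq\lceil d/2\rceil$ columns and $t$ or $t+1$ rows. If $t=0$, the fingerprint is $0$. If $1\le t\le\ell$, we apply \Cref{lem:small} to the top $t\times t$ square of the box and, if one row remains, to that row inside the bottom $t\times t$ square.

For $t>\ell$, we store $F(a,c)$ whenever $a$ or $c$ is a multiple of $\ell$, in $\cO(N/\ell)$ words. By \eqref{eq:corners}, it suffices to compute $F$ at each corner $(a,c)$ of the box. Move from $(a,c)$ into the box, by less than $\ell$ in each coordinate, to a pair $(a',c')$ of multiples of $\ell$. The rectangle $R$ spanned by these two points lies in the $\ell\times\ell$ square at this corner of the box. That square is frequent, so \Cref{lem:small} gives $\sm(R)$. The values $F(a',c')$, $F(a,c')$, and $F(a',c)$ are stored, and \eqref{eq:corners} yields $F(a,c)$.
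\end{proof}

\subsection{Path Decomposition and Monotone Functions}\label{sec:paths}

We use a variant of the heavy-path decomposition~\cite{ST83}. The \emph{level} of a node $v$ is $\lfloor\log\size(v)\rfloor$; the root has level $K\coloneqq\lfloor\log N\rfloor$. A node has at most one child of its own level. Hence the frequent nodes split into maximal downward paths of constant level, which we simply call \emph{paths}. The top nodes of the paths of level $k$ have disjoint sets of leaves, so there are at most $\sum_{k\ge\beta}N/2^k\le2N/b$ paths. We number them arbitrarily.

Let $\exit(p)$ be the deepest frequent ancestor of leaf $p$, and let $\pth(p)$ be the path that contains it. For $k\in[\beta\dd K]$, let $\lambda_k(p)$ be the largest $d\le h(p)$ with $\size(\node(p,d))\ge2^k$. Thus $\lambda(p)\coloneqq\lambda_\beta(p)$ is the depth of $\exit(p)$. For $p=(i,j)$, let $\omega(p)\coloneqq4ni+2j$.

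\begin{lemma}\label{lem:mono}
For every $k\in[\beta\dd K]$, the value $f_k(p)\coloneqq\lambda_k(p)+\omega(p)$ lies in $[0\dd4N)$ and is non-decreasing in the index of $p$.
\end{lemma}
\begin{proof}
Since $\lambda_k(p)+2j<4n$, the values in row $i$ lie in $[4ni\dd4n(i+1))$. It remains to show that $\lambda_k(i,j+1)\ge d-2$, where $d\coloneqq\lambda_k(i,j)$ and $j+1<n$. This is trivial for $d\le2$. Otherwise, $\bx((i,j+1),d-2)$ arises from $\bx((i,j),d)$ by deleting the first column and the last row, so it also has at least $2^k$ occurrences.
\end{proof}

Storing all the functions $f_k$ would take $\Theta(N\log n)$ bits. It turns out that one exact function and rough approximations of the others are enough.

\begin{lemma}\label{lem:exit}
There is an $\cO(N\log\sigma)$-bit data structure that, given $p$, returns $\lambda(p)$ and $\pth(p)$ in $\cO(1)$ time.
\end{lemma}
\begin{proof}
By \Cref{lem:mono} and \ref{f:bits}, we store $f_\beta$ in $\cO(N)$ bits. This gives $\lambda(p)$.

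Let $\Delta\coloneqq\ell^3$. We \emph{mark} the first $\Delta$ nodes of every path, or all of its nodes if it is shorter. At most $2N\Delta/b\le2N/\ell$ nodes are marked. The \emph{signature} of $\node(p,d)$ consists of $d$ and the fingerprint of $\bx(p,d)$. We choose $x$ and $y$ so that all marked nodes and all exit nodes have distinct signatures. These are at most $2N$ nodes, so a random choice fails with probability at most $2N^2\cdot2n/(Q-1)\le1/4$. A dictionary of $\cO(N/\ell)$ words maps the signature of each marked node to its path.

Let $r_k(p)$ be the smallest multiple of $\Delta$ greater than $f_k(p)$. Then
\begin{equation}\label{eq:approx}
\lambda_k(p)<r_k(p)-\omega(p)\le\lambda_k(p)+\Delta .
\end{equation}
By \Cref{lem:mono}, each of the $\cO(\ell)$ functions $r_k$ changes its value $\cO(N/\Delta)$ times. Hence $[0\dd N)$ splits into $\cO(N/\ell^2)$ segments on which all of them are constant. A bit vector delimits the segments. For each segment, we store the set $\{r_\beta,\ldots,r_K\}$ with $\cO(1)$-time predecessor search \ref{f:dict}. This takes $\cO(N/\ell)$ words in total.

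Given $p$, let $d\coloneqq\lambda(p)$. We compute the signature of $\exit(p)$ by \Cref{lem:fp} and look it up. If it is found, we are done. Otherwise $\exit(p)$ is not marked, and we search for the predecessor of $d+\omega(p)$ in the set stored for the segment of $p$.

To see what this search returns, let $k$ be the level of $\pth(p)$, and let $a$ be the depth of its top node. As $\exit(p)$ is not marked, $d\ge a+\Delta$. For $k'\in[\beta\dd k]$, we have $\lambda_{k'}(p)=d$, and so $r_{k'}(p)>d+\omega(p)$. If $k=K$, there is thus no predecessor, and $\pth(p)$ is the path of the root. If $k<K$, then $\lambda_{k+1}(p)=a-1$, and \eqref{eq:approx} gives
\[
a\le d'<a+\Delta\le d,\qquad\text{where } d'\coloneqq r_{k+1}(p)-\omega(p).
\]
Since $r_{k'}(p)$ is non-increasing in $k'$, the predecessor is $r_{k+1}(p)$, and we learn $d'$. The node $\node(p,d')$ is a marked node of $\pth(p)$, so a second lookup finds the path.
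\end{proof}

\subsection{Permutations}

The next two lemmas are needed only for \Cref{thm:sa}. Both are standard, and we prove them in the form that we use. The first is due to Munro et al.~\cite{MRRR12}.

\begin{lemma}\label{lem:inverse}
Let $\pi$ be a permutation of $[0\dd N)$ in which any two elements of a cycle differ by less than $U\le N$, and let $\tau\ge1$ be an integer. With $\cO(N+(N/\tau)\log U)$ bits, we can compute $\pi^{-1}(z)$ using $\cO(\tau)$ evaluations of $\pi$ and $\cO(\tau)$ further time.
\end{lemma}
\begin{proof}
On every cycle longer than $\tau$, select every $\tau$-th element, and record the selected elements in a bit vector. Each of these $\cO(N/\tau)$ elements stores its difference to the previous selected element of its cycle. Starting from $z$, apply $\pi$ repeatedly. On first meeting a selected element, jump to the previous selected one and continue. We return to $z$ within $\cO(\tau)$ steps, and the element visited just before is $\pi^{-1}(z)$.
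\end{proof}

The second is a form of minimal perfect hashing (cf.~\cite{BBD09}).

\begin{lemma}\label{lem:slots}
Let $[0\dd N)$ be partitioned into classes. Suppose that each element has a label in $[0\dd U)$, where $U=\log^{\cO(1)}n$, and that labels are distinct within each class. There is an $\cO(N)$-bit data structure that, given $z$, its label, and the size $k$ of its class, returns a value $\slot(z)\in[0\dd k)$ in $\cO(1)$ time, such that $\slot$ is a bijection from each class onto $[0\dd k)$.
\end{lemma}
\begin{proof}
For every $k\le U$ and every label, store an independent random ordering of $[0\dd k)$; this takes $\log^{\cO(1)}n$ bits. Process the elements of each class one by one. Give $z$ the first free slot in the ordering for $k$ and the label of $z$, and let $\nu(z)\ge1$ be the place of this slot in the ordering. If $r$ slots are free, then $\mathbb E[\nu(z)]=(k+1)/(r+1)\le k/r$, since no earlier element of the class used this ordering. By concavity, the expected sum of $\log\nu(z)$ over the class is at most $\log(k^k/k!)=\cO(k)$. Hence, for some choice of the orderings, the binary representations of all $\nu(z)$ have total length $\cO(N)$. We store them using \ref{f:bits}.
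\end{proof}

\section{An $\cO(n^2\log\sigma)$-bit and $\cO(1)$-time Solution for LCE Queries}\label{sec:lce}

A \emph{group} is the set of leaves below a rare node whose parent is frequent. The groups partition the positions, and each has fewer than $b$ elements.

We keep the structures of \Cref{lem:symbols,lem:exit}, and we apply \ref{f:lcp} to the strings spelled by the bottom nodes of the $\cO(N/b)$ paths. Consider a query $(p,q)$. If $p=q=(i,j)$, the answer is $n-\max\{i,j\}$, so let $p\ne q$. Each exit node is an ancestor of the bottom node of its path. Hence the lowest common ancestor (LCA) of $\exit(p)$ and $\exit(q)$ has depth
\[
d^*=\min\{\lambda(p),\lambda(q),d_0\},
\]
where $d_0$ is the depth of the LCA of the bottom nodes of $\pth(p)$ and $\pth(q)$. We compute $d^*$ in $\cO(1)$ time. Clearly $\lcp(p,q)\ge d^*$. We now compare $S_p[d^*]$ with $S_q[d^*]$.

\begin{itemize}
\item \textbf{Frequent Case: the symbols differ.} Then $\lcp(p,q)=d^*$, and we return $\lceil d^*/2\rceil$.
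\item \textbf{Rare Case: the symbols are equal.} Then the LCA of the leaves $p$ and $q$ is deeper than $d^*$. It must be rare, because a frequent common ancestor of $p$ and $q$ is an ancestor of both exit nodes. Therefore $p$ and $q$ belong to the same group.
\end{itemize}

Fewer than $Nb$ pairs fall under the rare case. Let $Z\coloneqq\ell^6+1$. For these pairs, we first compute $\min\{\LCE(p,q),Z\}$.

\begin{lemma}\label{lem:short}
For any set $\mathcal P$ of at most $Nb$ pairs of positions, there is an $\cO(N\log\sigma)$-bit data structure that, given $(p,q)\in\mathcal P$, returns $\min\{\LCE(p,q),Z\}$ in $\cO(1)$ time.
\end{lemma}
\begin{proof}
\emph{Short fingerprints.} Fix a prime $Q'=\log^{\cO(1)}n$ with $Q'-1\ge(2Z^2+1)b\ell$, and let $\sigma'\coloneqq\min\{\sigma,Q'\}$. If $\sigma\le Q'$, let $T'\coloneqq T$. Otherwise, obtain $T'$ by applying a uniformly random map $[0\dd\sigma)\to\mathbb F_{Q'}$ to the letters of $T$; this map is not stored. Extend $T'$ by zeros. Pick random nonzero $\hat x,\hat y\in\mathbb F_{Q'}$, and define \emph{short fingerprints} and prefix sums $F'$ for $T'$ as in \Cref{sec:fp}.

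For $p=(i,j)$ and $q=(i',j')$, let $L\coloneqq\min\{\LCE(p,q),Z\}$ and $m^*\coloneqq\min\{Z,\,n-\max\{i,j,i',j'\}\}$. A side $m\in[0\dd m^*]$ \emph{passes} if the $m\times m$ squares at $p$ and $q$ have equal short fingerprints. Every $m\le L$ passes. Call the pair \emph{unlucky} if some $m\in(L\dd m^*]$ passes too.

If $L<m^*$, the squares of side $L+1$ differ in some cell. This difference survives in $T'$ with probability at least $1-1/Q'$, and then each larger side passes with probability at most $2Z/(Q'-1)$. A pair is thus unlucky with probability at most $(2Z^2+1)/(Q'-1)\le1/(b\ell)$. We fix random choices for which at most $2N/\ell$ pairs of $\mathcal P$ are unlucky, and we store these pairs with their answers in a dictionary. For every other pair in $\mathcal P$, the passing sides are exactly $0,1,\ldots,L$.

\emph{The search.} Let $g\coloneqq\lceil\log Q'/\log\sigma'\rceil=\cO(\log\log n)$ and $\gamma\coloneqq g\lceil\sqrt\ell\,\rceil$, so that $\gamma^{13}>Z$. Start with $m=0$. In round $t=12,11,\ldots,0$, replace $m$ by the largest passing candidate $m+k\gamma^t\le m^*$ with $k\in[0\dd\gamma)$. After round $t$ we have $m\le L<m+\gamma^t$, so we end with $m=L$. It remains to perform a round in $\cO(1)$ time.

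By \eqref{eq:corners}, a round needs $F'(p)$, $F'(q)$, and the values of $F'$ along six progressions. Each progression has the form $z+k\gamma^te$, for $k=0,1,\ldots$, where $z\in\{p+me,\,q+me\}$ and $e\in\{(1,0),(0,1),(1,1)\}$. It consists of at most $\gamma$ points, all in $[0\dd n]^2$.

\emph{Records.} Let $n'\coloneqq\lfloor n/g\rfloor+1$. For $I,J\in[0\dd n')$, the \emph{record} $(I,J)$ describes the window $[Ig\dd Ig+2g)\times[Jg\dd Jg+2g)$. It holds the letters of $T'$ in the window, the values of $F'$ on the first row and the first column of the window, and $\hat x^{Ig}\hat y^{Jg}$. By \eqref{eq:corners}, it determines $F'$ on the whole window. As $\log Q'\le g\log\sigma'\le2\log Q'$, a record has $\cO(g^2\log\sigma')=\cO((\log\log n)^2)$ bits, and all records together have $\cO(N\log\sigma)$ bits.

Write the first point of a progression as $z=g(I,J)+z_0$ with $z_0\in[0\dd g)^2$. If $t\ge1$, then $g$ divides $\gamma^t$, and the $k$-th point lies at offset $z_0$ in the window of record $(I,J)+k(\gamma^t/g)e$. If $t=0$, it lies at offset $z_0+(k\bmod g)e$ in the window of record $(I,J)+\lfloor k/g\rfloor e$. Give record $(I,J)$ the number $In'+J$. In both cases, we need at most $\gamma$ records whose numbers form an arithmetic progression. Its difference $D=\cO((n')^2)$ depends only on $t$ and $e$.

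For each of the $39$ pairs $(t,e)$, we keep a packed copy of all records, in which record number $r$ is stored at location $(r\bmod D)\lceil(n')^2/D\rceil+\lfloor r/D\rfloor$. Each copy has $\cO((n')^2)$ locations, and in it the records needed for a progression are adjacent. They occupy $\cO(\gamma(\log\log n)^2)=o(\log n)$ bits, so we read them in $\cO(1)$ time.

The outcome of the round is determined by the six runs of records, the records for $p$ and $q$, the offsets, $t$, the number of candidates, and $\hat x^{i'-i}\hat y^{j'-j}$. The last value comes from stored powers of $\hat x$ and $\hat y$. Altogether these are $o(\log n)$ bits, so one lookup in a precomputed table of $n^{o(1)}$ entries completes the round.
\end{proof}

If the value returned is less than $Z$, it is the answer. Otherwise we use the following lemma.

\begin{lemma}\label{lem:long}
There is an $\cO(N)$-bit data structure that, given $p\ne q$ with $\LCE(p,q)\ge Z$, returns $\LCE(p,q)$ in $\cO(1)$ time.
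\end{lemma}
\begin{proof}
For $\tau\le\sqrt n$, let $D_\tau$ be the set of $a\ge0$ such that $a\bmod\tau=0$ or $a\bmod\tau^2<\tau$. It has $\cO(n/\tau)$ elements below $n$. Given $a$ and $a'$, we can find $\delta\in[1\dd\tau^2]$ with $a+\delta,\,a'+\delta\in D_\tau$ in $\cO(1)$ time: choose $\delta$ so that $(a+\delta)\bmod\tau^2=(a-a')\bmod\tau$.

For $j+\delta\le n$, the \emph{vertical strip} of width $\delta$ at $(i,j)$ is the string whose symbols are $T[a][j\dd j+\delta)$, for $a=i,\ldots,n-1$. \emph{Horizontal strips} are defined symmetrically. We apply \ref{f:lcp} to the following strings:
\begin{itemize}
\item the suffixes at all positions whose row is in $D_\ell$;
\item the vertical strips of every width $\delta\le\ell^2$ at all positions whose row is in $D_{\ell^3}$;
\item the horizontal strips of every height $\delta\le\ell^2$ at all positions whose column is in $D_{\ell^3}$.
\end{itemize}
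These are $\cO(N/\ell+\ell^2N/\ell^3)=\cO(N/\ell)$ strings, and a dictionary locates each of them.

Call an offset $(a,c)$ with $a,c\ge0$ \emph{bad} if one of the cells $p+(a,c)$ and $q+(a,c)$ is outside $T$, or if they hold different letters. Then $\LCE(p,q)$ is the minimum of $\max\{a,c\}$ over all bad offsets. By assumption, every bad offset has $\max\{a,c\}\ge Z$. Choose $\delta\in[1\dd\ell^2]$ that shifts the rows of both $p$ and $q$ into $D_\ell$. We compute the minimum separately over three kinds of bad offsets, which together include all of them.

For those with $a,c\ge\delta$, the minimum is $\delta+\LCE(p+(\delta,\delta),q+(\delta,\delta))$, and both suffixes are in our collection. Those with $c<\delta$ have $\max\{a,c\}=a\ge Z$. Choose $\delta_1\in[1\dd\ell^6]$ that shifts both rows into $D_{\ell^3}$. As $\delta_1<Z$, the minimum is $\delta_1$ plus the length of the longest common prefix of the vertical strips of width $\delta$ at $p+(\delta_1,0)$ and $q+(\delta_1,0)$. Those with $a<\delta$ are handled symmetrically, using horizontal strips.
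\end{proof}

We apply \Cref{lem:short} to the pairs of distinct positions that share a group. Every structure above takes $\cO(N\log\sigma)$ bits, and every step takes $\cO(1)$ time. This proves \Cref{thm:main}.

We can also \emph{compare} two distinct suffixes in $\cO(1)$ time. If $L=\LCE(p,q)$, then $\lcp(p,q)$ is $2L-1$ or $2L$. At most two uses of \Cref{lem:symbols} determine $\lcp(p,q)$, the order of $S_p$ and $S_q$, and the number of leading letters that they share.

\section{An $\cO(n^2\log\sigma+n^2\log\log n)$-bit Suffix Array}\label{sec:fast}

Both encodings of the suffix array start by computing $\ISA[p]$ approximately.

\begin{lemma}\label{lem:buckets}
The ranks $[0\dd N)$ can be partitioned into $\cO(N/b)$ intervals of length less than $2b$, called \emph{buckets}, so that given $p$, we can find the bucket containing $\ISA[p]$
\begin{enumerate}
\item in $\cO(1)$ time using $\cO(N\log\sigma+N\log\log n)$ bits, or
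\item in $\cO(\log\log n)$ time using $\cO(N\log\sigma)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
The ranks of a group form an interval, and its positions share their exit node. Scan the groups from left to right, adding each to the current bucket. Close the bucket when it has at least $b$ elements, or when the next group has a different path. The path of $p$ is the one with the deepest top node among the ancestors of $p$. It can therefore change only where the leaf interval of a top node begins or ends, which happens at most $4N/b$ times. Hence there are $\cO(N/b)$ buckets, each shorter than $2b$. We say that $p$ belongs to the bucket containing $\ISA[p]$.

We store one bit per position. Let $\side(p)\coloneqq1$ if $\exit(p)$ has a child on $\pth(p)$ and the leaf $p$ lies to the right of the subtree of this child, and let $\side(p)\coloneqq0$ otherwise. With $d\coloneqq\lambda(p)$, define
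\[
\code(p)\coloneqq
\begin{cases}
(\pth(p),\,0,\,d,\,\key(p,d))&\text{if }\side(p)=0,\\
(\pth(p),\,1,\,2n-d,\,\key(p,d))&\text{if }\side(p)=1.
\end{cases}
\]
Writing the four fields with fixed widths turns the code into an integer of $\cO(\log n)$ bits. It is computable in $\cO(1)$ time by \Cref{lem:symbols,lem:exit}.

We claim that if $p$ and $q$ have the same path, belong to different groups, and satisfy $S_p<S_q$, then $\code(p)<\code(q)$. There are three cases.
\begin{itemize}
\item If $\exit(p)=\exit(q)$, the two leaves lie below different children of this node. Hence $\side(p)\le\side(q)$ and $\key(p,d)<\key(q,d)$.
\item If $\exit(p)$ is above $\exit(q)$, then $q$ lies below the child of $\exit(p)$ on the path. Hence $\side(p)=0$, and either $\side(q)=1$ or the third fields are $\lambda(p)<\lambda(q)$.
\item If $\exit(q)$ is above $\exit(p)$, then likewise $\side(q)=1$, and either $\side(p)=0$ or the third fields are $2n-\lambda(p)<2n-\lambda(q)$.
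\end{itemize}
This proves the claim. Associate with each bucket the interval from its smallest to its largest code. These intervals are pairwise disjoint: by the first field if the paths differ, and by the claim otherwise. A predecessor search among their left endpoints proves (2).

For (1), we follow~\cite{BBPV09} and name each bucket by the longest common prefix $\alpha$ of the binary representations of its smallest and largest codes. The interval of the bucket contains $\alpha$ if $\alpha$ is a full code, and it contains $\alpha10\cdots0$ otherwise. Distinct buckets therefore have distinct names. For each $p$, we store the length of the name of its bucket in $\cO(\log\log n)$ bits. We extract this prefix of $\code(p)$ and look it up in a dictionary.
\end{proof}

We use part (1) of the lemma, and we store for each $p$ the offset of $\ISA[p]$ within its bucket. This takes $\cO(N\log b)=\cO(N\log\log n)$ bits and gives ISA queries in $\cO(1)$ time. Applying \Cref{lem:inverse} to $\ISA$, with $U=N$ and $\tau=\lceil\log_\sigma n\rceil$, adds $\cO(N\log\sigma)$ bits and gives SA queries in $\cO(\log_\sigma n)$ time. This proves the first part of \Cref{thm:sa}.

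\section{An $\cO(n^2\log\sigma)$-bit Suffix Array}\label{sec:small}

We can no longer afford to store the true order within a bucket. Instead, we store an arbitrary order, which is cheaper, and correct it at query time. We use part (2) of \Cref{lem:buckets}, together with a bit vector that delimits the buckets.

Each bucket stores, in $\cO(1)$ words, a hash function that maps its positions injectively into $[0\dd4b^2)$~\cite{FKS84}. We apply \Cref{lem:slots}, with the positions of each bucket as a class and the hash values as labels. Let $\pi(p)$ be the first rank of the bucket of $p$ plus $\slot(p)$. Then $\pi$ is a permutation that maps the positions of each bucket onto its ranks, and it is computable in $\cO(\log\log n)$ time. By \Cref{lem:inverse} with $U=N$ and $\tau=\lceil\log_\sigma n\rceil$, a further $\cO(N\log\sigma)$ bits let us compute $\pi^{-1}$ in $\cO(\log_\sigma n\cdot\log\log n)$ time.

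The permutation $\psi(z)\coloneqq\ISA[\pi^{-1}(z)]$ maps each bucket onto itself, and
\[
\ISA[p]=\psi(\pi(p)),\qquad\SA[r]=\pi^{-1}(\psi^{-1}(r)).
\]
Given $z$ and $z'$, we can compare $\psi(z)$ with $\psi(z')$ by comparing the suffixes at $\pi^{-1}(z)$ and $\pi^{-1}(z')$. Such a \emph{comparison} takes $\cO(\log_\sigma n\cdot\log\log n)$ time.

\begin{lemma}\label{lem:psi}
With $\cO(N)$ further bits, $\psi$ and $\psi^{-1}$ can be evaluated using $\cO((\log\log n)^3)$ comparisons and $\cO((\log\log n)^3)$ further time.
\end{lemma}
\begin{proof}
Cut each bucket into \emph{blocks} of $\beta=\Theta(\log\log n)$ consecutive ranks, of which the last may be shorter. There are $\cO(N/\beta)$ blocks. For the first rank $r$ of each block, store the offset of $\psi^{-1}(r)$ within the bucket. This takes $\cO(\beta)$ bits per block, plus one pointer per bucket, so $\cO(N)$ bits in total. Given $z$, a binary search over the stored values of its bucket finds the block containing $\psi(z)$ with $\cO(\beta)$ comparisons.

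Apply \Cref{lem:slots} again. The classes are the sets $\psi^{-1}(B)$ for the blocks $B$, and the label of $z$ is its offset within its bucket. Let $\rho(z)$ be the first rank of the block containing $\psi(z)$ plus the slot of $z$. Then $\rho$ is a permutation that maps each $\psi^{-1}(B)$ onto $B$, and evaluating it takes $\cO(\beta)$ comparisons. Its cycles stay within buckets. Hence \Cref{lem:inverse}, with $U=2b$ and $\tau=\beta$, uses $\cO(N)$ bits and evaluates $\rho^{-1}$ with $\cO(\beta^2)$ comparisons.

For any block $B$, we can now list $\psi^{-1}(B)=\rho^{-1}(B)$ with $\cO(\beta^3)$ comparisons, and sort this list by $\psi$ with $\cO(\beta\log\beta)$ more. This reveals $\psi^{-1}$ on all of $B$. To compute $\psi^{-1}(r)$, we do so for the block containing $r$. To compute $\psi(z)$, we do so for the block found by the binary search.
\end{proof}

Both queries thus take $\cO(\log_\sigma n\cdot(\log\log n)^4)$ time, which completes the proof of \Cref{thm:sa}.

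\section{Applications}\label{sec:apps}

In this section, $t_{\SA}\coloneqq\log_\sigma n\cdot(\log\log n)^4$. With $\cO(n^2\log\log n)$ additional bits, both theorems below hold with $t_{\SA}\coloneqq\log_\sigma n$ instead.

\subsection{Two-Dimensional Suffix Trees}

The explicit tree~\cite{Gia95,KNSP11} occupies $\Theta(n^2\log n)$ bits. Following Sadakane's one-dimensional design~\cite{Sad07}, we replace it by its shape and the suffix array.

\begin{theorem}
The two-dimensional suffix tree of $T$ can be stored in $\cO(n^2\log\sigma)$ bits so that parent, first child, next sibling, LCA, and leaf interval queries take $\cO(1)$ time. The string depth of a node, the position of a leaf, and the leaf of a position are found in $\cO(t_{\SA})$ time.
\end{theorem}
\begin{proof}
The tree has fewer than $2N$ nodes, so its shape can be stored in $\cO(N)$ bits with constant-time navigation and leaf rank and select~\cite{NS14}. SA and ISA queries translate between leaves and positions. An internal node with leaf interval $[r\dd r']$ has string depth $\lcp(\SA[r],\SA[r'])$, measured in pieces, and leaf $p$ has string depth $h(p)+1$.
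\end{proof}

\subsection{Square Pattern Matching}

Here a query is an $m\times m$ pattern $P$, and we must count or report its $\occ$ occurrences in $T$. The classical solution is the following; see~\cite{GG25} for rectangular patterns.

\begin{proposition}[\cite{Gia95}, with hashing at the nodes]
There is an $\cO(n^2\log n)$-bit index that counts the occurrences of $P$ in $\cO(m^2)$ time and reports them in $\cO(\occ)$ further time.
\end{proposition}

In compact space, we pay only polylogarithmic overheads.

\begin{theorem}
There is an $\cO(n^2\log\sigma)$-bit index that counts the occurrences of $P$ in $\cO(m^2+\log n+t_{\SA}\log\log n)$ time and reports them in $\cO(\occ\cdot t_{\SA})$ further time.
\end{theorem}
\begin{proof}
Linearize $P$ into its $2m-1$ pieces. Its occurrences are the positions whose suffixes start with these pieces, so they form an interval of $\SA$. We store every $\ell$-th entry of $\SA$ explicitly, in $\cO(N)$ bits. Each endpoint of the interval is found by a binary search over the stored entries, followed by one between two consecutive stored entries. We thus probe $\cO(\log n)$ suffixes and issue $\cO(\log\log n)$ SA queries.

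As in~\cite{MM93}, we remember the probed suffix $S_p$ that shares the largest number $\mu$ of leading letters with $P$. For a new probe $S_q$, we compute in $\cO(1)$ time the number $\mu'$ of leading letters shared by $S_p$ and $S_q$. If $\mu'<\mu$, then $S_q$ and $P$ first differ right after these $\mu'$ letters. Otherwise, we resume comparing $S_q$ with $P$ after the first $\mu$ letters. Since $\mu$ never decreases, all probes take $\cO(m^2+\log n)$ time in total. The length of the interval is $\occ$, and each occurrence is reported by one SA query.
\end{proof}

\end{document}
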